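\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The stability threshold of electroweak strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the second variation of the Weinberg--Salam energy at the $Z$-string of arbitrary winding number. We prove that the string is stable exactly when the Higgs boson is lighter than the $Z$ boson and the weak mixing angle is at least a critical value. We also prove the number and the ordering of the decay modes predicted by Goodband and Hindmarsh in 1995. Finally, we find the precise asymptotics of the critical angle near the Bogomolny point, and an explicit formula for it in the limit of large winding number.
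\end{abstract}
\maketitle

\section{Introduction}

The bosonic sector of the Weinberg--Salam theory describes a Higgs doublet $\Phi$ and a $U(2)$ connection $\cA$. For static fields independent of $x_3$, in units where the $Z$ mass is one, the energy per unit length is a multiple of
\begin{equation}\label{E}
E=\int_{\R^2}\Big\{|(\nabla-i\cA)\Phi|^2+\frac{\tr F_0^2}{q}+\frac{(\tr F)^2}{2(2-q)}+\frac\beta4(1-|\Phi|^2)^2\Big\}dx .
\end{equation}
Here $\cA_1,\cA_2$ are Hermitian matrices, $F=\partial_1\cA_2-\partial_2\cA_1-i[\cA_1,\cA_2]$, and $F_0$ is the traceless part of $F$. The two parameters are
\[
q=2\cos^2\theta_W\in(0,2),\qquad \beta=M_H^2/M_Z^2>0,
\]
where $\theta_W$ is the weak mixing angle. Write
\begin{equation}\label{split}
\Phi=\begin{pmatrix}\psi\\ \phi\end{pmatrix},\qquad
\cA=\begin{pmatrix}(1-q)A+\gamma&W\\ \overline W&A\end{pmatrix}.
\end{equation}
When $\psi$, $W$ and $\gamma$ vanish, \eqref{E} becomes the abelian Higgs energy
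\[
E_0=\int_{\R^2}\Big\{|(\nabla-iA)\phi|^2+(\curl A)^2+\frac\beta4(1-|\phi|^2)^2\Big\}dx .
\]
For each integer $n\ge1$, $E_0$ has a vortex solution $\phi=f(r)e^{in\theta}$, $A=N(r)\,d\theta$. This vortex is also a critical point of $E$, called the \textbf{$Z$-string} of winding number $n$ \cite{Na,V}.

The string is not protected by topology. We call it \textbf{stable} if the second variation of $E$ is nonnegative on all smooth compactly supported perturbations, and \textbf{unstable} otherwise. Only this linear notion is considered here. Allowing dependence on $x_3$ does not change it, since the additional terms in the energy are squares of quantities that vanish on the string.

The charged perturbations $(\psi,W)$ split into independent \textbf{sectors} $k\in\mathbb Z$, of the form
\begin{equation}\label{sector}
\psi=p(r)e^{i(n-k)\theta},\qquad W=e^{-ik\theta}\Big(-i\xi(r)\frac{dr}r+\eta(r)\,d\theta\Big).
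\end{equation}
An instability in sector $k$ is interpreted as the loss of $k$ units of winding. The accepted picture of the stability region comes from two papers.
\begin{itemize}
\item[(I)] For $n=1$, James, Perivolaropoulos and Vachaspati \cite{JPV} selected the sector $k=1$ on heuristic grounds, and discarded the sector $k=-1$ by means of a positivity conjecture. They reduced the remaining problem to a scalar equation, which they solved numerically. They found stability in a small region with $\beta<1$ and $\theta_W$ near $\pi/2$.
\item[(II)] Goodband and Hindmarsh \cite{GH} computed the stability lines for $n=1,2,3$. They predicted that for every $n$ the decay modes are $k=1,\dots,2n-1$, and that the region where sector $k$ is stable grows with $k$.
\end{itemize}
To our knowledge, it has not been proved that the string is stable for even one choice of $(n,\beta,q)$, or that a single threshold exists. In this paper we prove both, and we confirm the predictions in (II).

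Our first result is a dichotomy.

\begin{theo}\label{T1}
For every $n\ge1$ and $\beta>0$ there is a number $q_n(\beta)\in[0,1/n)$ such that the $Z$-string of winding number $n$ is stable if and only if
\[
2\cos^2\theta_W\le q_n(\beta).
\]
Moreover, $q_n(\beta)>0$ if and only if $\beta<1$.
\end{theo}

The next theorem describes the individual sectors.

\begin{theo}\label{T2}
Let $n\ge1$, $\beta>0$ and $0<q<2$.
\begin{itemize}
\item[(i)] The sectors $k\le0$ and $k\ge2n$ are stable.
\item[(ii)] Sector $k$ is unstable if $1\le k\le qn$. It is also unstable if $\beta\ge1$ and $1\le k\le n$.
\item[(iii)] If $k\ge1$ and sector $k$ is stable, then sector $k+1$ is stable.
\end{itemize}
\end{theo}

Thus each of the sectors $1,\dots,2n-1$ is unstable for some parameters, no other sector ever is, and the unstable ones always form an initial segment.

The threshold can be computed in two limits. Let $K_\nu$ denote the modified Bessel function of the second kind.

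\begin{theo}\label{T3}
{\rm(i)} For fixed $n$, with the constant $C_n>0$ defined in \eqref{Cn},
\[
q_n(\beta)=(C_n+o(1))\frac{1-\beta}{|\ln(1-\beta)|}\qquad\text{as }\beta\nearrow1 .
\]
{\rm(ii)} For fixed $\beta\in(0,1)$ we have $\lim_{n\to\infty}nq_n(\beta)=x(\beta)$, where $x(\beta)$ is the unique root in $(0,1)$ of
\begin{equation}\label{bessel}
-\sqrt\beta\,yK_{1-x}'(y)=(1-x)K_{1-x}(y),\qquad y=(2x)^{1/2}\beta^{-1/4}.
\end{equation}
Moreover, $x(\beta)\to1$ as $\beta\to0$, so the constant in the bound $nq_n(\beta)<1$ is optimal.
\end{theo}

In the limit $q=0$ one has $W=\gamma=0$, and \eqref{E} becomes the semilocal model of \cite{VA}, namely $E_0$ with $\phi$ replaced by the doublet $\Phi$. We include a short proof of the criterion found for this model by Hindmarsh \cite{H}.

\begin{prop}\label{P4}
The semilocal string of any winding number $n\ge1$ is stable if and only if $\beta\le1$.
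\end{prop}

The proofs rest on a Riccati equation which has a global solution precisely when the sector is stable. The main difficulty is that this equation is not monotone in $k$ or in $q$. We show that its global solution stays in a region where monotonicity holds after a change of variable. This requires two monotonicity properties of the vortex profile, given in Lemma \ref{mono}.

Instability in parts of the parameter space was also obtained in \cite{AGHK,KO,MT,Pe}; see the review \cite{AV}. In particular, instability at the measured values $\sin^2\theta_W\approx0.23$, $\beta\approx1.9$ is well known, and we claim no novelty for it. Recent computations and applications of the stability region appear in \cite{BGM,GIKT}. For the abelian Higgs model the stability problem was solved by Gustafson and Sigal \cite{GS}, and we use their theorem for the neutral perturbations. Uniqueness of the vortex profile for all $\beta$ was proved by Murakami \cite{Mu}.

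Section 2 collects the properties of the profile. Section 3 analyzes the sectors and proves Theorem \ref{T2}. Theorem \ref{T1} and Proposition \ref{P4} are proved in Section 4, and Theorem \ref{T3} in Section 5. Section 6 proves a comparison result stated in Section 2.

\section{Preliminary results}

Set
\[
b=n-N,\qquad B=N'/r,\qquad w=(1-f^2)/2 .
\]
By a \emph{profile} we mean a solution of
\begin{equation}\label{ode}
f''+\frac{f'}r=\frac{b^2}{r^2}f-\beta wf,\qquad b''-\frac{b'}r=f^2b
\end{equation}
with the following properties: $f',N'>0$ for $r>0$; the functions $f/r^n$ and $N/r^2$ are smooth, even and positive at $r=0$; and $1-f$ and $b$ tend to zero exponentially as $r\to\infty$. By \eqref{ode}, the derivatives of $f$ and $b$ then decay exponentially too.

We use two known results. Existence is due to Plohr \cite{Pl} and Berger and Chen \cite{BC}; see \cite[Theorem 2]{GS}. Stability is \cite[Theorem 1]{GS} for $\beta<1$, and follows from the Bogomolny identity for $\beta=1$.

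\begin{prop}\label{known}
For every $n\ge1$ and $\beta>0$ there is a profile which minimizes $E_0$ among fields of the form $(fe^{in\theta},N\,d\theta)$. If $\beta\le1$, the second variation of $E_0$ at this vortex is nonnegative on all perturbations.
\end{prop}

We also need to compare profiles with different couplings.

\begin{prop}\label{slide}
Let $(f,b)$ and $(\tilde f,\tilde b)$ be profiles with the same $n$ and with couplings $\beta$ and $\tilde\beta$. Put $\sigma_0=\max\{1,(\tilde\beta/\beta)^{1/2}\}$. Then
\[
f(\sigma_0r)\ge\tilde f(r),\qquad b(\sigma_0r)\le\tilde b(r)\qquad\text{for all }r>0 .
\]
\end{prop}

The proof is postponed to Section 6. Taking $\tilde\beta=\beta$ recovers the uniqueness of the profile.

From now on $s=\ln r\in\R$, and a dot denotes $d/ds$. Define
\[
h=\dot f/f,\quad e=h-b,\quad D=B+\tfrac12f^2,\quad G=B-\beta w,\quad H=(h^2-b^2)/r^2 .
\]
As $r\to0$ we have $h=n+O(r^2)$ and $e=O(r^2)$. The system \eqref{ode} becomes
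\begin{equation}\label{sys}
\dot b=-r^2B,\qquad \dot B=-f^2b,\qquad \dot h=b^2-h^2-\beta r^2w .
\end{equation}
It follows that
\begin{gather}
\dot e=-(h+b)e+r^2G,\qquad \dot D=f^2e,\qquad G=D-\tfrac\beta2-\tfrac{1-\beta}2f^2,\label{id1}\\
(f^2H)^{\cdot}=-2f^2H+2f^2(bB-\beta hw).\label{id2}
\end{gather}
Differentiating the first identity in \eqref{id1} gives
\begin{equation}\label{eeq}
\ddot e+2(h-1)\dot e-2(r^2D+h+b)e=-(1-\beta)r^2f^2h .
\end{equation}
Since $e\to0$ as $s\to\pm\infty$, the maximum principle yields the following inequality of \cite[Proposition 1]{GS}.

\begin{lem}\label{sign}
We have $e>0$ if $\beta<1$, $e\equiv0$ if $\beta=1$, and $e<0$ if $\beta>1$.
\end{lem}

\begin{lem}\label{mono}
Let $\beta<1$. Then:
\begin{itemize}
\item[(i)] $\sqrt\beta/2<D<1/2$, $h$ is decreasing, and $h\ge\sqrt\beta\,rw$;
\item[(ii)] $B/w$ is strictly decreasing;
\item[(iii)] $f^2e^2/B$ is strictly increasing on the set $\{G>0\}$, which is an interval unbounded below in $s$.
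\end{itemize}
\end{lem}

\begin{proof}
(i) By Lemma \ref{sign}, $D$ increases from $B|_{r=0}$ to $1/2$. The function $\Pi=B^2-\beta w^2+f^2H$ satisfies $\dot\Pi=-2f^2H<0$ and vanishes at infinity. Hence it is positive at $r=0$, which means $B|_{r=0}>\sqrt\beta/2$.

Next, $\dot h\le-\beta r^2w<0$. Since $2h\ge(f^2)^{\cdot}$, this gives $(h^2)^{\cdot}\le\beta r^2(w^2)^{\cdot}$. Integration over $(s,\infty)$ yields $h^2\ge\beta r^2w^2$.

(ii) We first show that $z=r^2B/b>0$ is strictly increasing. We have
\[
\dot z=z^2+2z-r^2f^2,\qquad \ddot z=2(z+1)\dot z-(r^2f^2)^{\cdot}.
\]
If $\dot z\le0$ at some point, then $\dot z$ and $\ddot z$ are negative from there on, and $z$ becomes negative. This is impossible. Consequently $r^2B/b^2$ also has positive derivative.

Let $\nu=B/w$, which lies in $(0,1)$ by (i), and let $j=h\nu-b$. Then $\dot\nu=f^2j/w$, and $j<0$ near $r=0$. By \eqref{sys},
\begin{equation}\label{jdot}
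\dot j=\nu\big[(1-\beta)r^2w-h^2+b^2\big]+hf^2j/w .
\end{equation}
Substituting $h=(b+j)/\nu$ in the bracket, we get
\[
\dot j=\frac{b^2}\nu\Theta+c(s)j,\qquad \Theta=(1-\beta)\nu\frac{r^2B}{b^2}+\nu^2-1,
\]
with $c$ continuous.

Suppose $j$ has a first zero $s_1$. Then $\Theta(s_1)\ge0$. Also $\dot\Theta>0$ wherever $j\ge0$. Hence $\Theta>0$ and $j>0$ immediately after $s_1$, and both inequalities persist on $(s_1,\infty)$.

Since $1-f\ge0$, Taylor's formula gives $f'(r)^2\le2(1-f(r))\sup_{[r,\infty)}|f''|$. Thus $h^2=o(r^2w)$ at infinity, and \eqref{jdot} shows that $\dot j>0$ for large $s$. This contradicts $j>0$ and $j\to0$. Therefore $j<0$ everywhere.

(iii) The statement about $\{G>0\}$ follows from (i) and (ii), because $G=w(\nu-\beta)$. The logarithmic derivative of $f^2e^2/B$ is
\[
2\Big[\frac{r^2G}e-b\Big(1-\frac{f^2}{2B}\Big)\Big].
\]
It is positive where $G>0$ and $f^2\ge2B$. So consider a point $s$ where $G>0$ and $f^2<2B$.

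By \eqref{id2} we have $(f^2H)^{\cdot}\le G\,(f^2)^{\cdot}$ everywhere. Since $D$ increases,
\[
G(s')\le G(s)+\tfrac{1-\beta}2\big(f^2(s)-f^2(s')\big)\qquad\text{for }s'\le s .
\]
Integration gives $H\le G+(1-\beta)f^2/4$. Moreover,
\[
4G-(1-\beta)(2B-f^2)=2\big((1+\beta)D-\beta\big)>0,
\]
because $D>\sqrt\beta/2\ge\beta/(1+\beta)$. Hence $H<2BG/(2B-f^2)$. As $r^2H=e(h+b)>2be$, we obtain $b(1-f^2/(2B))<r^2G/(2e)$, which completes the proof.
\end{proof}

\section{The decay modes}

In this section we prove Theorem \ref{T2}. Insert \eqref{split} in \eqref{E} and expand at the string. The linear terms vanish. The quadratic terms are the sum of the quadratic part of $E_0$, the nonnegative term $\int(\curl\gamma)^2/(q(2-q))$, and
\begin{align*}
Q(\psi,W)=\int_{\R^2}\Big\{&\frac2q|(\nabla+iqA)\times W|^2-4B\operatorname{Im}(W_1\overline W_2)
+|(\nabla-i(1-q)A)\psi-iW\phi|^2\\
&+2\operatorname{Im}\big(\psi\,\overline W\cdot\overline{(\nabla-iA)\phi}\big)-\beta w|\psi|^2\Big\}dx .
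\end{align*}
Expand $(\psi,W)$ in the modes \eqref{sector}, and put
\[
\kappa=k-qN,\qquad\text{so that}\qquad\dot\kappa=-qr^2B .
\]
Then $Q=2\pi\sum_kQ_k$, where $Q_k$ is the Hermitian extension of the real form
\begin{align*}
Q_k(p,\xi,\eta)=\int_\R\Big\{&\frac2{qr^2}(\dot\eta+\kappa\xi)^2+4B\xi\eta+(\dot p-f\xi)^2+((b-\kappa)p-f\eta)^2\\
&+2fp(h\xi-b\eta)-\beta r^2wp^2\Big\}ds .
\end{align*}
Sector $k$ is called stable if $Q_k\ge0$.

The form $Q$ is continuous on $H^1(\R^2)$. Radial logarithmic cut-offs approximate any smooth perturbation in $H^1$ by perturbations vanishing near the origin. So it suffices to test $Q_k$ on real triples with compact support in $s\in\R$. By density we may allow $p,\eta\in H^1$ and $\xi\in L^2$.

We first remove the gauge freedom, as was done for $n=k=1$ in \cite{JPV}. Let
\[
\omega=\frac{2\kappa^2}{2\kappa^2+qr^2f^2},\qquad
\cS_k(g)=\int_\R f^2\big\{\omega\dot g^2+\kappa(\kappa-2b)g^2\big\}ds .
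\]

\begin{lem}\label{red}
If $k\le0$ or $k>qn$, then sector $k$ is stable if and only if $\cS_k\ge0$ on $C_c^\infty(\R)$. If $1\le k\le qn$, then sector $k$ is unstable.
\end{lem}

\begin{proof}
Put $\chi=p/f$, $X=\xi-\dot\chi$ and $Y=\eta+\kappa\chi$. Then
\begin{gather*}
\dot\eta+\kappa\xi=\dot Y+\kappa X+qr^2B\chi,\\
\dot p-f\xi=f(h\chi-X),\qquad (b-\kappa)p-f\eta=f(b\chi-Y).
\end{gather*}
Expanding and using \eqref{sys}, we find that the integrand of $Q_k$ equals
\begin{equation}\label{unit}
\frac2{qr^2}(\dot Y+\kappa X)^2+4BXY+f^2(X^2+Y^2)
\end{equation}
plus the derivative of $4B\chi Y+(f^2h-2B\kappa)\chi^2$. So $Q_k$ is the integral of \eqref{unit}. Every pair $(X,Y)$ occurs, as one sees by taking $p=0$.

Where $\kappa\ne0$, write $Y=\kappa g$. Then \eqref{unit} becomes
\begin{equation}\label{unit2}
\frac{2\kappa^2}{qr^2}(\dot g+X)^2+f^2X^2+f^2\kappa(\kappa-2b)g^2-(2B\kappa g^2)^{\cdot}.
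\end{equation}
The minimum over $X$ of the first two terms is $f^2\omega\dot g^2$, attained at $X=-\omega\dot g$. If $k\le0$ or $k>qn$, then $\kappa$ has no zero, and the first assertion follows.

Now let $1\le k\le qn$. The function $\kappa-2b$ is affine in $N$. It is negative at $N=0$ and nonpositive at $N=k/q$, so it is negative on the interval $\{\kappa>0\}$. Take $Y=\kappa g$ and $X=-\omega\dot g$ on this interval, and $X=Y=0$ elsewhere. Then
\[
Q_k=\int_{\{\kappa>0\}}f^2\{\omega\dot g^2+\kappa(\kappa-2b)g^2\}\,ds .
\]
Let $g=1$ on $[-L,L]$, cut off over unit intervals. Since $f^2\omega\le\min\{f^2,2k^2/(qr^2)\}$, the gradient term tends to zero as $L\to\infty$. Hence $Q_k<0$ for large $L$.
\end{proof}

Let $k>qn$. For any locally Lipschitz function $\tau$ on $\R$ and any compactly supported $g$, integration by parts gives
\begin{equation}\label{picone}
\cS_k(g)=\int_\R f^2\omega\Big(\dot g+\frac{\kappa\tau}\omega g\Big)^2ds+\int_\R f^2\kappa\big(\dot\tau-\cF(\tau)\big)g^2\,ds,
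\end{equation}
where
\[
\cF(\tau)=\kappa(\tau^2-1)+2b-2h\tau+\frac{qr^2}\kappa\Big(B\tau+\frac{f^2\tau^2}2\Big).
\]
We call $\tau$ an \emph{upper solution} if $\dot\tau\ge\cF(\tau)$ almost everywhere on $\R$. In terms of $u=\kappa(\tau-1)$, the equation $\dot\tau=\cF(\tau)$ reads
\begin{equation}\label{ueq}
\dot u=u^2+2\kappa(u-e)-2hu+qr^2\Big(B+\frac{f^2}2\Big(1+\frac u\kappa\Big)^2\Big),
\end{equation}
and upper solutions correspond to the inequality $\ge$ in \eqref{ueq}.

Assume now that $qn<k\le n$, where we also allow $q=0$. Let
\[
P=f^2r^{-2k}\exp\Big(2q\int_{-\infty}^sN\,ds\Big).
\]
Then $\dot P=2(h-\kappa)P$, and $P\asymp r^{2(n-k)}$ near $r=0$. Consider the integral form of \eqref{ueq},
\begin{equation}\label{int}
Pu=\int_{-\infty}^sP\Big\{u^2-2\kappa e+qr^2\Big(B+\frac{f^2\tau^2}2\Big)\Big\}ds .
\end{equation}
For $s_0$ very negative and $C$ large, \eqref{int} defines a contraction on the set $\{|u|\le Cr^2\text{ for }s\le s_0\}$ with the norm $\sup|u|/r^2$. Thus there is a unique solution with $u=O(r^2)$, and it depends continuously on $q$. We denote the corresponding maximal solution by $\tau_k$, and call it \emph{global} if it exists on all of $\R$.

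\begin{lem}\label{crit}
Let $qn<k\le n$.
\begin{itemize}
\item[(i)] If $\tau_k$ has a first zero $s_1$, then $\tau_k$ is global, and $\tau_k<0$ and $\kappa>2b$ on $(s_1,\infty)$.
\item[(ii)] If $q>0$, it is impossible that $\tau_k$ is global and $\tau_k\ge1$ for all large $s$.
\item[(iii)] If $q>0$, the following are equivalent: sector $k$ is stable; $\tau_k$ is global; an upper solution exists.
\end{itemize}
\end{lem}

\begin{proof}
(i) At $s_1$ we have $\cF(0)=2b-\kappa\le0$. Since $\kappa-2b=k-2n+(2-q)N$ is strictly increasing, $\cF(0)<0$ on $(s_1,\infty)$. Hence $\tau_k<0$ there. The coefficient of $\tau^2$ in $\cF$ is positive, so $\tau_k$ cannot tend to $-\infty$ at a finite $s$.

(ii) If $\tau\ge1$ and $s$ is large, then $\cF(\tau)\ge\tau^2$, which forces blow-up.

(iii) A global solution is an upper solution, and an upper solution gives stability by \eqref{picone} and Lemma \ref{red}.

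Suppose that $\tau_k$ is not global. Near $s=-\infty$, define $g>0$ by $\omega\dot g=-\kappa\tau_kg$. Then $g\asymp r^{-k}$, so $fg$ is bounded there. Also $g$ solves the regular linear equation
\[
(f^2\omega\dot g)^{\cdot}=f^2\kappa(\kappa-2b)g,
\]
by which we extend it to $\R$. Since $\tau_k$ blows up, $g$ has a first zero $s_1$, and $\dot g(s_1)<0$.

Fix $\zeta\in C_c^\infty(\R)$ with $\zeta(s_1)=1$. Let $\chi_L$ vanish for $s\le-2L$, equal one for $s\ge-L$, and be affine in between. For large $L$,
\[
\cS_k(g\chi_L\mathbf 1_{s<s_1}+\delta\zeta)=\int_{-2L}^{-L}f^2\omega g^2\dot\chi_L^2\,ds+2\delta(f^2\omega\dot g)(s_1)+\delta^2\cS_k(\zeta).
\]
The first term is $O(1/L)$. So the sum is negative if we first choose $\delta>0$ small and then $L$ large.
\end{proof}

The next estimate is the main step of the paper.

\begin{lem}\label{key}
Let $\beta<1$, $q>0$ and $qn<k\le n$. If $\tau_k$ is global, then $\kappa(\tau_k-1)\le e$ on $\R$.
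\end{lem}

\begin{proof}
Let $d=u-e$ and $\tau_0=1+e/\kappa$. Subtracting the first identity in \eqref{id1} from \eqref{ueq}, we get
\[
\dot d=d^2+2(\kappa-b)d+r^2\big(qB+\tfrac q2f^2\tau_k^2-G\big)=c(s)d+r^2\Sigma,
\]
where
\[
\Sigma=qB+\tfrac q2f^2\tau_0^2-G,\qquad c=d+2(\kappa-b)+\frac{qr^2f^2}{2\kappa}(\tau_k+\tau_0).
\]
As $r\to0$ we have $c=2(k-n)+O(r^2)$ and $d=O(r^2)$. So the integrating factor $\mu=\exp(-\int_0^sc)$ is bounded near $s=-\infty$, and
\begin{equation}\label{dint}
\mu d=\int_{-\infty}^s\mu r^2\Sigma\,ds .
\end{equation}
Where $G\le0$ we have $\Sigma>0$. On the interval $\{G>0\}$, the function
\[
\frac\Sigma B=q-1+\frac{\beta w}B+\frac q2\Big(\frac f{\sqrt B}+\frac1\kappa\frac{fe}{\sqrt B}\Big)^2
\]
is increasing, by Lemma \ref{mono} and because $B$ and $\kappa$ decrease. Therefore, once $\Sigma$ is positive it remains positive.

If $d(s_1)>0$ for some $s_1$, then \eqref{dint} shows that $\Sigma>0$ on $[s_1,\infty)$. Hence $d>0$ and $\tau_k>1$ on this half-line, contrary to Lemma \ref{crit}(ii).
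\end{proof}

\begin{lem}\label{transfer}
Let $1\le k\le n$, and suppose that sector $k$ is stable at $(\beta,q)$. Then $\beta<1$ and $qn<k$. Moreover, sector $\hat k$ is stable at $(\beta,\hat q)$ whenever $k\le\hat k\le n$ and $0<\hat q\le q$.
\end{lem}

\begin{proof}
By Lemmas \ref{red} and \ref{crit}, $qn<k$ and $\tau=\tau_k$ is global. If $\beta\ge1$, then $e\le0$, so \eqref{int} gives $\tau>1$ everywhere. This contradicts Lemma \ref{crit}(ii). Hence $\beta<1$.

Mark by a hat the quantities belonging to $(\hat k,\hat q)$, and note that $\hat\kappa\ge\kappa$. Define the locally Lipschitz function
\[
\hat\tau=\begin{cases}0&\text{where }\tau\le0,\\ \tau&\text{where }0\le\tau\le1,\\ 1+\kappa(\tau-1)/\hat\kappa&\text{where }\tau\ge1.\end{cases}
\]
We check that it is an upper solution for $(\hat k,\hat q)$.
\begin{itemize}
\item Where $\tau\le0$, Lemma \ref{crit}(i) gives $\hat\cF(0)=2b-\hat\kappa\le0$.
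\item Where $0\le\tau\le1$, we have $\hat\cF(\tau)\le\cF(\tau)$, since $\hat\kappa\ge\kappa$ and $\hat q/\hat\kappa\le q/\kappa$.
\item Where $\tau\ge1$, we have $\hat u=u$, and $0\le u\le e$ by Lemma \ref{key}. For such $u$, the right side of \eqref{ueq} is nonincreasing in $\kappa$ and nondecreasing in the factor $q$.
\end{itemize}
The conclusion follows from Lemma \ref{crit}(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $k\le0$, then $\kappa<0$. If $k\ge2n$, then $\kappa>2b$. In both cases the integrand of $\cS_k$ is nonnegative, which proves (i). Part (ii) is contained in Lemmas \ref{red} and \ref{transfer}, and the latter also gives (iii) for $k<n$.

Finally, let $k\ge n$ and let sector $k$ be stable. Then $k>qn$, and
\[
\kappa-b=k-n+(1-q)N\ge\min\{k-n,\ k-qn\}\ge0 .
\]
So both $\omega$ and $\kappa(\kappa-2b)$ increase when $k$ is replaced by $k+1$. Thus $\cS_{k+1}\ge\cS_k\ge0$.
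\end{proof}

\section{The stability-instability dichotomy}

\begin{lem}\label{one}
The $Z$-string is stable if and only if sector $1$ is stable.
\end{lem}

\begin{proof}
Necessity is clear. If sector $1$ is stable, then $\beta<1$ by Lemma \ref{transfer}, and all sectors are stable by Theorem \ref{T2}. The quadratic part of $E_0$ is nonnegative by Proposition \ref{known}.
\end{proof}

\begin{lem}\label{small}
If $\beta<1$, then sector $1$ is stable for all sufficiently small $q>0$.
\end{lem}

\begin{proof}
First let $q=0$ and $k=1$, so that $\dot u=u^2+2(1-h)u-2e$. Since $G>0$ at $r=0$, \eqref{id1} gives $e\asymp r^2$ there. By \eqref{int}, $u<0$ near $r=0$. As $e>0$, $u$ remains negative.

For large $s$ we have $h\le1/4$, and then $\dot u\le u/2$ as long as $u\ge-1$. Hence $u$ reaches $-1$. By Lemma \ref{crit}(i), $\tau_1$ takes negative values. By continuous dependence this remains true for small $q>0$, and Lemma \ref{crit} applies.
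\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $n$ and $\beta$, and consider the set of $q\in(0,2)$ for which the string is stable. By Lemmas \ref{one} and \ref{transfer}, it is contained in $(0,1/n)$, and with each $q$ it contains $(0,q]$. It is closed in $(0,2)$, because the second variation of any fixed perturbation is continuous in $q$. It is empty for $\beta\ge1$ by Lemma \ref{transfer}, and nonempty for $\beta<1$ by Lemma \ref{small}. So it equals $(0,q_n(\beta)]$, with $q_n(\beta)$ as stated.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P4}]
The quadratic part of the semilocal energy is that of $E_0$ plus $\int\{|(\nabla-iA)\psi|^2-\beta w|\psi|^2\}dx$. For $\psi=fg\,e^{i(n-k)\theta}$, the last integral is $2\pi$ times
\[
\int_\R f^2\{\dot g^2+k(k-2b)g^2\}ds=\int_\R f^2\{(\dot g+kg)^2+2keg^2\}ds .
\]
The left side is nonnegative for $k\le0$. The right side is nonnegative for $k>0$ and $\beta\le1$. With Proposition \ref{known}, this gives stability for $\beta\le1$.

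For $\beta>1$, take $k=1$ and $g=\chi/r$, where $\chi=1$ on $[-L,L]$ is cut off over intervals of length $L$. The right side is $\int(f/r)^2(\dot\chi^2+2e\chi^2)ds$, which is negative for large $L$.
\end{proof}

\section{Asymptotic behavior of the threshold}

By Lemma \ref{one} only $k=1$ matters, and we write $\tau=\tau_1$.

\subsection{The Bogomolny limit}
Fix $n$, and let $\varepsilon=1-\beta\in(0,1/2)$. The constants $c,C>0$ below do not depend on $\varepsilon$. Denote the profile at $\beta=1$ by $(f_*,b_*)$. Proposition \ref{slide} gives
\begin{equation}\label{sand}
f_*(\sqrt\beta\,r)\le f(r)\le f_*(r),\qquad b_*(r)\le b(r)\le b_*(\sqrt\beta\,r).
\end{equation}
In particular $f^2\asymp m:=\min\{r,1\}^{2n}$ uniformly in $\varepsilon$. By \eqref{ode}, the profiles converge in $C^2_{loc}(0,\infty)$ as $\varepsilon\to0$.

\begin{lem}\label{eest}
We have $0<e\le\varepsilon\min\{r^2/4,n\}$, and $e\ge c\varepsilon r^2$ for $r\le c$. As $\varepsilon\to0$, $e/\varepsilon$ converges locally uniformly to the unique bounded solution $e_*$ of
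\[
\ddot e_*+2(b_*-1)\dot e_*-(r^2+4b_*)e_*=-r^2f_*^2b_*,\qquad e_*|_{r=0}=0 .
\]
\end{lem}

\begin{proof}
Since $B<w$, we have $G\le\varepsilon/2$, and \eqref{id1} gives $e\le\varepsilon r^2/4$. At a maximum of $e$, \eqref{eeq} gives $e\le\varepsilon h\le\varepsilon n$. By \eqref{id1} and Lemma \ref{mono}(i),
\[
G\ge\tfrac12(\sqrt\beta-\beta-\varepsilon f^2)\ge\varepsilon/10\qquad\text{where }f^2\le1/5 .
\]
There $\dot e\ge-2ne+\varepsilon r^2/10$, which yields the lower bound.

At $\beta=1$ we have $h=b_*$ and $D=1/2$. So by \eqref{eeq}, every limit of $e/\varepsilon$ solves the stated problem. The difference $v$ of two bounded solutions satisfies
\[
(f_*^2r^{-2}\dot v)^{\cdot}=f_*^2r^{-2}(r^2+4b_*)v,\qquad v|_{r=0}=0 .
\]
If $v\not\equiv0$, then after a change of sign $v>0$ and $\dot v>0$ at some point. The equation then forces $v\to\infty$. So the solution is unique.
\end{proof}

Define
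\begin{equation}\label{Cn}
C_n=8\int_0^\infty f_*^2\,e_*\,r^{-3}\,dr\in(0,\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(i)]
Fix $\Lambda>0$ and let $q=\Lambda\varepsilon/|\ln\varepsilon|$. It suffices to show that, for small $\varepsilon$, $\tau$ is global if $\Lambda<C_n$ and is not global if $\Lambda>C_n$.

The exponential factor in $P$ is at least one and at most $C(1+r)^{1/2}$. It tends to one uniformly on $r\le\varepsilon^{-1/2}$. Let $J=\int_{-\infty}^s2\kappa eP\,ds$. By Lemma \ref{eest} and dominated convergence,
\[
J\asymp\varepsilon m,\qquad J/\varepsilon\to\int_{-\infty}^s2e_*f_*^2r^{-2}ds,\qquad J(\infty)/\varepsilon\to C_n/4 .
\]
From \eqref{int} we get
\begin{equation}\label{low}
Pu\ge-J+\frac q2\int_{-\infty}^sf^4\tau^2\,ds,\qquad\text{and hence}\qquad u\ge-C\varepsilon r^2 .
\end{equation}

\textbf{Case 1: $\Lambda>C_n$.} Suppose that $\tau$ is global. On $r\le r_1:=\varepsilon^{-1/2}/|\ln\varepsilon|$ we have $\tau\ge1-o(1)$. So for all $r\ge r_1$, \eqref{low} and \eqref{sand} give
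\[
Pu\ge-J(\infty)+(1-o(1))\frac q2\ln r_1=\frac\varepsilon4(\Lambda-C_n+o(1))>0 .
\]
This contradicts Lemma \ref{crit}(ii).

\textbf{Case 2: $\Lambda<C_n$.} Choose $\delta>0$ with $\Lambda/4<C_n/4-3\delta$. Choose $r_0>1$ such that $J\ge\varepsilon(C_n/4-\delta)$ for $r\ge r_0$ and small $\varepsilon$. Let $r_2=a\varepsilon^{-1/2}$, where $a>0$ is small and fixed.

Since $q=o(\varepsilon)$, \eqref{int} shows that $u<0$ near $r=0$. As long as $u\le0$ and $r\le r_2$, \eqref{low} gives $0<\tau\le1$. Then $B+f^2\tau^2/2\le1/2$, and \eqref{int} yields
\[
Pu\le-J+Cqm+(1+o(1))\frac q2\max\{\ln r,0\}+C\varepsilon^2r^2m .
\]
For $r\le r_0$ the right side is at most $(-c+o(1))\varepsilon m<0$. For $r_0\le r\le r_2$ it is at most $\varepsilon(-2\delta+Ca^2+o(1))\le-\delta\varepsilon$, provided $a$ is small. Hence $u<0$ up to $r_2$. Since $P\le2r_2^{-2}$ at $r_2$, we obtain $\tau\le1-c_0$ there, with $c_0=\delta a^2/2$.

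On the interval $0\le s-\ln r_2\le3/c_0$, both $b$ and $qr^2$ tend to zero uniformly. So for $0\le\tau\le1-c_0$ we have on this interval
\[
\cF(\tau)\le-\kappa c_0+2b+\frac{qr^2}{2\kappa}\le-\frac{c_0}2 .
\]
Thus $\tau$ has a zero, and it is global by Lemma \ref{crit}(i).
\end{proof}

\subsection{Large winding number}
Fix $\beta\in(0,1)$, and set $R=2\sqrt n\,\beta^{-1/4}$ and $\rho=r/R$. The following lemma expresses the known thin-wall picture of giant vortices; see \cite{BG,AS}. We include a proof of the weak form that we need.

\begin{lem}\label{wall}
As $n\to\infty$, for fixed $\rho>0$,
\[
(f,B)\to(0,\sqrt\beta/2)\quad\text{if }\rho<1,\qquad (f,B,N/n)\to(1,0,1)\quad\text{if }\rho>1 .
\]
\end{lem}

\begin{proof}
The test pair $f=\min\{(r-R)^+,1\}$, $N=n\min\{\rho^2,1\}$ and Proposition \ref{known} give
\[
\int_0^\infty\Big(f'^2+\frac{b^2f^2}{r^2}+B^2+\beta w^2\Big)r\,dr\le\sqrt\beta\,n+O(\sqrt n).
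\]
We have $B^2+\beta w^2=(B-\sqrt\beta w)^2+\sqrt\beta B(1-f^2)$ and $\int Br\,dr=n$. Also
\[
\int_0^\infty Bf^2r\,dr=\int_0^\infty2bff'\,dr\le\int_0^\infty\Big(f'^2+\frac{b^2f^2}{r^2}\Big)r\,dr .
\]
Therefore
\[
\int_0^\infty\big\{(B-\sqrt\beta w)^2+(1-\sqrt\beta)Bf^2\big\}\rho\,d\rho=O(n^{-1/2}).
\]
Along a subsequence, the monotone bounded functions $f$ and $B$ converge pointwise. Their limits satisfy $B=\sqrt\beta w$ and $Bf^2=0$ almost everywhere. So the limit of $f$ is the indicator function of $(\rho_0,\infty)$ for some $\rho_0\in[0,\infty]$, and $B\to\sqrt\beta/2$ for $\rho<\rho_0$.

Now $\int B\rho\,d\rho=\sqrt\beta/4$. The part of this integral over $\{f^2\ge1/2\}$ tends to zero. Hence $\rho_0=1$, and all the assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(ii)]
For $x\in(0,1)$, put $\nu=1-x$, take $y$ as in \eqref{bessel}, and let
\[
M(x)=-\frac{yK_\nu'(y)}{\nu K_\nu(y)}=\min_{\varphi(0)=1}\int_0^\infty\Big\{\varphi_t^2+\Big(1+\frac{y^2}{\nu^2}e^{2t/\nu}\Big)\varphi^2\Big\}dt .
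\]
The second equality holds because the minimizer is a multiple of $K_\nu(ye^{t/\nu})$. It shows that $M$ is strictly increasing and that $M\ge y/\nu$. Also $M\to1$ as $x\to0$. So the equation $\sqrt\beta M(x)=1$, which is \eqref{bessel}, has a unique root $x(\beta)$. For fixed $x$ and $\beta\to0$ we have $\sqrt\beta M\sim\sqrt\beta\,y/\nu\to0$. Hence $x(\beta)\to1$.

Now fix $x\ne x(\beta)$ and let $q=x/n$. Then $\nu<\kappa\le1$ and $qr^2=2y^2\rho^2$.

\textbf{Step 1.} \emph{A bound in the core.} Define $r_n$ by $f^2(r_n)=1/2$. Then $r_n/R\to1$. By Lemma \ref{mono}(i), $h\ge\sqrt\beta\,r_n/4\to\infty$ on $(0,r_n]$. On this interval $\cF(2)\le C-2h<0$ and $\cF(-2)\ge4h-C>0$ for large $n$. So $\tau$ exists there, and $|\tau|\le2$.

\textbf{Step 2.} \emph{Crossing the wall.} Let $Z=f^2\tau+2B$. The terms containing $h$ and $b$ cancel in its derivative:
\begin{equation}\label{Z}
\dot Z=\kappa f^2(\tau^2-1)+\frac{2y^2\rho^2}\kappa\Big(Bf^2\tau+\frac{f^4\tau^2}2\Big).
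\end{equation}
By Step 1 and Lemma \ref{wall}, $Z\to\sqrt\beta$ for every fixed $\rho<1$.

For $r\le r_n$ we have $f^2\tau^2\le2$, and for $r\ge r_n$ we have $f^2\tau^2\le2(Z-2B)^2$. So $|\dot Z|\le C(1+Z^2)$ on bounded ranges of $\rho$, uniformly in $n$. It follows that $Z\to\sqrt\beta$ at $\rho=1$. By Lemma \ref{wall}, $Z$ then converges to the solution of
\[
\dot Z_\infty=\nu(Z_\infty^2-1)+\frac{y^2\rho^2}\nu Z_\infty^2\quad(\rho>1),\qquad Z_\infty|_{\rho=1}=\sqrt\beta,
\]
uniformly on compact subsets of its interval of existence.

\textbf{Step 3.} \emph{The limit equation.} We have $Z_\infty=-\nu\varphi/\dot\varphi$, where
\[
\ddot\varphi=(\nu^2+y^2\rho^2)\varphi,\qquad (\varphi,\dot\varphi)|_{\rho=1}=(\sqrt\beta,-\nu).
\]
Write $\varphi=a_1K_\nu(y\rho)+a_2I_\nu(y\rho)$. Taking the Wronskian with $K_\nu(y\rho)$ shows that $a_2$ has the sign of $\sqrt\beta M(x)-1$.

If $x<x(\beta)$, then $\varphi\to-\infty$. Being convex in $s$ while positive, $\varphi$ reaches zero before $\dot\varphi$ does. So $Z_\infty$ takes negative values, and so does $\tau$ for large $n$. By Lemma \ref{crit}, the string is stable.

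If $x>x(\beta)$, then $\varphi>0$ and $\varphi\to\infty$. So $\dot\varphi$ has a zero, and $Z_\infty\to+\infty$ at a finite $\rho$. Near that point, \eqref{Z} gives $\dot Z\ge cZ^2-C$ uniformly in $n$. Hence $Z$ blows up for large $n$, and the string is unstable.

By Theorem \ref{T1}, these two conclusions imply $nq_n(\beta)\to x(\beta)$.
\end{proof}

\section{Proof of Proposition \ref{slide}}

The system \eqref{ode} is of competitive type. We use the sliding method \cite{BN}, applied to two competing components as in \cite[Lemma 3.7]{WND}, but with dilations in place of translations.

For $\sigma>\sigma_0$, let $f_\sigma(r)=f(\sigma r)$ and $b_\sigma(r)=b(\sigma r)$, and put $U=f_\sigma-\tilde f$ and $V=\tilde b-b_\sigma$. Since $\sigma>1$ and $\beta\sigma^2>\tilde\beta$, \eqref{ode} gives, for $r>0$,
\begin{equation}\label{UV}
U''+\frac{U'}r<a_{11}U-a_{12}V,\qquad V''-\frac{V'}r<a_{22}V-a_{21}U,
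\end{equation}
where
\begin{gather*}
a_{11}=\frac{b_\sigma^2}{r^2}+\frac{\tilde\beta}2(f_\sigma^2+f_\sigma\tilde f+\tilde f^2-1),\qquad a_{12}=\frac{\tilde f(b_\sigma+\tilde b)}{r^2}>0,\\
a_{22}=\tilde f^2,\qquad a_{21}=b_\sigma(f_\sigma+\tilde f)>0 .
\end{gather*}
We can fix $L$, independent of $\sigma$, such that $a_{11}>a_{12}$ and $a_{22}>a_{21}$ for $r\ge L$.

If $U,V\ge0$ at $r=L$, then $U,V\ge0$ on $[L,\infty)$. Otherwise $\min\{U,V\}$, which tends to zero at infinity, has a negative interior minimum. At that point the corresponding inequality in \eqref{UV} has a nonnegative left side and a negative right side.

Let $\mathcal T$ be the set of $\sigma>\sigma_0$ for which the smooth even functions $\hat U=U/r^n$ and $\hat V=V/r^2$ are positive on $[0,L]$. This set is open.

It contains all large $\sigma$. Indeed, choose $r_0$ with $f(r_0)>\tilde f(L)$. On $[0,L]$ we have $f_\sigma>\tilde f$ where $\sigma r\ge r_0$. Where $\sigma r\le r_0$, we have $f_\sigma/r^n\ge c\sigma^n>\tilde f/r^n$ for large $\sigma$. The same argument applied to $N$ treats $\hat V$.

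It is also closed in $(\sigma_0,\infty)$. At a limit point we have $U,V\ge0$ on $[0,L]$, and hence everywhere. Then \eqref{UV} gives
\[
\hat U''+\frac{2n+1}r\hat U'<\Big(a_{11}-\frac{n^2}{r^2}\Big)\hat U,\qquad \hat V''+\frac3r\hat V'<a_{22}\hat V
\]
for $r>0$, with bounded zero-order coefficients. Regard $\hat U$ and $\hat V$ as radial functions on $\R^{2n+2}$ and $\R^4$. Neither vanishes identically, since the inequalities are strict. By the strong maximum principle, both are positive everywhere, including at $r=0$.

Thus $\mathcal T=(\sigma_0,\infty)$, and $U,V\ge0$ on $(0,\infty)$ for every $\sigma>\sigma_0$. Letting $\sigma\searrow\sigma_0$ completes the proof. \qed

\end{document}
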